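# The Yamabe flow at arbitrary energy on singular spaces with bounded Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the normalized Yamabe flow with positive Yamabe constant on compact singular spaces with bounded Ricci curvature. These include stratified spaces of any depth with cone angles at most $2\pi$, and non-collapsed limits of Einstein manifolds. In dimensions 3, 4 and 5 we attach a mass to every point, regular or singular. If it is positive everywhere, the flow converges for all initial data and the Yamabe equation has a compact set of solutions. On singular Einstein spaces the flow converges in every dimension, with no further hypothesis. The main tool is a monotonicity formula, which requires neither coordinates at the singular points nor a classification of bubbles.

**Contents**

1. Introduction and statement of the main results
2. Analytic tools and decay of the scalar curvature
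3. A monotonicity formula
4. Properties of the mass
5. Concentration and convergence
6. An eigenvalue criterion for positive mass
7. The Eguchi–Hanson space and final remarks

## 1. Introduction and statement of the main results

By the work of Yamabe, Trudinger, Aubin and Schoen, every conformal class on a closed manifold contains a metric of constant scalar curvature. Hamilton proposed to reach such a metric through the normalized Yamabe flow
$$\partial_tg=-(S-\sigma)g,\tag{1.1}$$
where $S$ is the scalar curvature of $g$ and $\sigma$ is its mean value.

When the Yamabe constant is positive, Ye [Ye] proved convergence for locally conformally flat metrics. Schwetlick and Struwe [SS] treated dimensions 3 to 5 under an energy restriction. Brendle removed that restriction [Br1] and then treated higher dimensions [Br2]. These results rest on the positive mass theorem. So does the compactness of the set of solutions, for which see Li–Zhu [LZ], Druet [Dr] and Khuri–Marques–Schoen [KMS]. Chen and Ma [CM] study a related flow with a potential on closed manifolds.

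On a singular space there may be no solution at all, as Viaclovsky [Vi] showed for certain orbifolds. Akutagawa, Carron and Mazzeo [ACM] obtained minimizers on stratified spaces under a strict Aubin inequality. Mondello [Mo] studied the Einstein case. For isolated singularities there are existence results of Freguglia–Malchiodi [FrM], and compactness results on orbifolds of Ju–Viaclovsky [JV].

For the flow, Bahuaud and Vertman [BV] proved convergence on edge spaces in the negative case. In the positive case, Carron, Lye and Vertman [CLV] proved long-time existence, a concentration–compactness dichotomy, and convergence along subsequences at small energy. They suggested a link with positive mass and left its formulation open. They also identified the obstacle: at a singular point one has neither conformal normal coordinates nor an expansion of the Green function.

We formulate such a mass condition and show that it implies convergence at every energy. We first fix the setting.

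### 1.1. The flow and the Yamabe constant

Let $(M,g_0)$ be the regular part of a compact metric space $\overline M$. It has dimension $n\ge3$, scalar curvature $S_0$ and volume measure $\mu$, and we write $|M|=\mu(M)$. Operators, norms and integrals refer to $g_0$ and $\mu$ unless marked with $g$. Put
$$k=\frac{S_0}{n(n-1)},\qquad L=-\frac4{n(n-2)}\Delta+k,\qquad p=\frac{n+2}{n-2}.$$
The metric $g=u^{4/(n-2)}g_0$ has scalar curvature $n(n-1)s$, where $Lu=su^p$.

**Assumption 1.** The Yamabe constant $Y=n(n-1)\inf_u\int uLu\big/\|u\|_{L^{p+1}}^2$ is positive.

A *Yamabe flow* is the solution of (1.1) constructed in [CLV] from an initial factor $u_0\in H^1$. We require $u_0$ to be smooth on $M$ and bounded between positive constants, with $\Delta u_0\in L^q$ for some $q>n/2$. We say that the flow *converges* if $u(t)$ converges in the Banach space
$$\mathcal X=\{f\in H^1\cap L^\infty:\ \Delta f\in L^\infty\}$$
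to a positive function defining a metric of constant scalar curvature. Then $u$, $\nabla u$ and $S$ converge uniformly.

### 1.2. The class of singular spaces

**Assumption 2.** $(\overline M,d,\mathcal H^n)$ is a compact $\mathrm{RCD}(K,n)$ space for some $K$. The set $M$ is open and has full measure, and the smooth metric $g_0$ locally induces $d$. Moreover $C_c^\infty(M)$ is dense in $H^1$, and $|\mathrm{Ric}_{g_0}|\le\Lambda$ on $M$.

A compact stratified space with an iterated edge metric is $\mathrm{RCD}(K,n)$ exactly when $\mathrm{Ric}\ge K$ on its regular part and its cone angles are at most $2\pi$ [BKMR, Theorem A]. So Assumption 2 holds for these spaces, at any depth, if their Ricci curvature is bounded. It also holds for compact non-collapsed limits of Einstein manifolds with bounded Einstein constants, by [CC, CN].

The Ricci bound concerns one metric in the conformal class. The initial metric of the flow need not satisfy it.

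### 1.3. The mass of a point

Let $3\le n\le5$, and let $G_x$ be the Green function of $L$ with pole $x\in\overline M$. Put $\hat g=G_x^{4/(n-2)}g_0$ and $v=-\frac2{n-2}\log G_x$. We define
$$\mathfrak m(x)=\frac2{n-2}\int_{M\setminus\{x\}}\operatorname{div}\Big((1+|\nabla v|^2)^{n-3}\,\mathrm{Ric}_{\hat g}\nabla v\Big).\tag{1.2}$$
Section 4 shows that the negative part of the integrand is integrable, so that $\mathfrak m(x)\in(-\infty,+\infty]$. At smooth points and orbifold points, $\mathfrak m(x)$ is a positive multiple of the ADM mass of $\hat g$.

### 1.4. The main results

Assumptions 1 and 2 are in force throughout.

**Theorem A.** *Let $3\le n\le5$, and suppose that $\mathfrak m(x)>0$ for all $x\in\overline M$. Then every Yamabe flow converges. The positive $H^1$ solutions of $Lu=u^p$ form a compact subset of $\mathcal X$, and one of them attains $Y$.*

The hypothesis cannot be weakened to $\mathfrak m\ge0$; see Section 7.

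**Theorem B.** *Let $n\ge3$ be arbitrary and $\mathrm{Ric}_{g_0}=(n-1)g_0$. Then every Yamabe flow converges to an Einstein metric. The limit is a multiple of $g_0$ unless $n$ is an eigenvalue of $-\Delta$.*

The next result needs no sign condition.

**Theorem C.** *Let $3\le n\le5$.*

1. *Every Yamabe flow satisfies $\sup u(t)\le C\sqrt{1+t}$, with $C$ depending on the flow.*
2. *If a Yamabe flow does not converge, there are times $t_j\to\infty$, distinct points $x_1,\dots,x_\ell\in\overline M$ and numbers $c_i>0$ such that*
$$\|u(t_j)\|_{L^1}\to0,\qquad \frac{u(t_j)}{\|u(t_j)\|_{L^1}}\to\sum_ic_iG_{x_i}\ \text{ in }L^1,\qquad\sum_i\mathfrak m(x_i)\le0.$$
3. *Every positive $H^1$ solution of $Lu=u^p$ satisfies $\mathrm{Vol}(g)\le C(n,\Lambda)|M|$.*

Positivity of the mass can sometimes be read off from the first non-zero eigenvalue $\lambda_1$ of $-\Delta$. The eigenvalue criteria of [CLV, Section 5] must hold along the whole flow, whereas the following one involves only $g_0$.

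**Theorem D.** *Let $3\le n\le5$. There is a constant $C(n)$ such that, if $\overline M$ is $\mathrm{RCD}(1,n)$ and*
$$|\mathrm{Ric}_{g_0}-(n-1)g_0|\le\delta\le C(n)^{-1},\qquad\lambda_1>n+C(n)\delta,$$
*then $\mathfrak m>0$ on $\overline M$. Hence the conclusions of Theorem A hold.*

On closed manifolds of dimension at most 5, Theorems A and B and the positive mass theorem give new proofs of Brendle's convergence theorem and of compactness.

Our starting point is Obata's identity [Ob]. Its formulation through the function $Q$ of Section 3 appears in work on elliptic rigidity by Wang [Wa] and Ciraolo–Farina–Polvara [CFP]. Dolbeault, Esteban and Loss [DEL] use related identities along other diffusion flows. The integrand in (1.2) is akin to those in Colding's monotonicity formulas [Co].

What we add is a functional built from $Q^{n-2}$ which is almost monotone along the Yamabe flow. With this exponent, the dissipation of a concentrating solution is asymptotically bounded below by a sum of masses.

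## 2. Analytic tools and decay of the scalar curvature

### 2.1. Analysis on $\overline M$

The measure $\mu$ is Ahlfors $n$-regular by the Bishop–Gromov and Bishop inequalities, and a Poincaré inequality holds [Ra]. The Sobolev and Morrey embeddings [HK] and the Harnack inequalities [St] follow. In particular, $\overline M$ is admissible in the sense of [CLV].

The heat kernel of $L$ has two-sided Gaussian bounds for $t\le1$, because $k$ is bounded. It decays exponentially because $Y>0$. So the Green function is symmetric and continuous off the diagonal, and
$$C^{-1}d(x,z)^{2-n}\le G_x(z)\le C\,d(x,z)^{2-n}.\tag{2.1}$$

By density of $C_c^\infty(M)$, there are Lipschitz functions $0\le\eta_j\le1$, compactly supported in $M$, with $\eta_j\to1$ almost everywhere and $\|\nabla\eta_j\|_{L^2}\to0$. Hence a bounded smooth function on $M$ with gradient in $L^2$ lies in $H^1$. Also, for a smooth vector field $V$ on $M$,
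$$V\in L^2,\quad\operatorname{div}V\in L^1\quad\Longrightarrow\quad\int\operatorname{div}V=0.\tag{2.2}$$
This justifies our integrations by parts across the singular set.

Suppose that $f\in H^1(B_{2r})$ satisfies $|f|+r^2|\Delta f|\le1$, with $r\le\operatorname{diam}\overline M$. Then $f$ is Lipschitz on $B_r$ and
$$\sup_{B_r}|\nabla f|\le Cr^{-1},\qquad\int_{B_r}|\nabla^2f|^2\le Cr^{n-4}.\tag{2.3}$$
The first bound is Jiang's gradient estimate [Ji]. We need the second only when $f$ is smooth on $M$. In that case Bochner's formula gives
$$\int\chi^2|\nabla^2f|^2\le C\int\Big((|\nabla\chi|^2+\Lambda\chi^2)|\nabla f|^2+\chi^2(\Delta f)^2\Big)$$
for Lipschitz $\chi$ with compact support in $M\cap B_{2r}$. Take for $\chi$ a radial cut-off multiplied by $\eta_j$, use the first bound, and let $j\to\infty$.

### 2.2. The rescaled flow

We use the following results of [CLV, Sections 2–4].

- The flow exists for all time. The factor $u$ is bounded between positive constants on bounded time intervals, and $t\mapsto(u,\Delta u)$ is smooth from $(0,\infty)$ to $L^\infty\times L^q$.
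- The mean value $\sigma(t)$ decreases to a limit $\sigma_\infty>0$.
- For $t\ge1$, the metrics $g(t)$ satisfy a uniform Sobolev inequality, and $\|S\|_{L^{q'}(g)}$ is uniformly bounded for some $q'>n/2$.
- Positive $H^1$ solutions of $Lu=u^p$ are bounded between positive constants.

Put
$$a(t)=n(n-1)\int_t^\infty\exp\Big(-\int_t^{t'}\sigma\Big)dt'.$$
Then $a'=\sigma a-n(n-1)$ and $a\to n(n-1)/\sigma_\infty$. Replace $g$ by $g/a$ and $dt$ by $(n-1)\,dt/a$. This does not affect any statement of Section 1.4. With $e=s-1$, the flow becomes
$$\partial_tg=-ne\,g,\qquad\partial_te=\Delta_ge+n(1+e)e,\qquad\partial_t\,d\mu_g=-\tfrac{n^2}2e\,d\mu_g.\tag{2.4}$$
We use this normalization from now on. The volume stays between positive constants.

The function $e$ is a constant multiple of $\partial_tu/u$, and $Lu=(1+e)u^p$. So $t\mapsto u$ is smooth with values in $\mathcal X$ for $t>0$. By (2.3), $\nabla u$ and $\nabla e$ are smooth in $t$ with values in $L^\infty$. By (2.4), $\Delta_ge$ is bounded at each time. Interior parabolic regularity shows that $u$ is smooth on $M\times(0,\infty)$.

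The energy $\Phi(u)=\int\big(\frac12uLu-\frac1{p+1}u^{p+1}\big)$ is bounded below along the flow, and
$$\Phi'=-\tfrac{n(n-2)}4\int e^2\,d\mu_g.$$

**Lemma 2.1.** *Let $\varepsilon(t)=\|e(t)\|_{L^\infty}$. For large $t$,*
$$\varepsilon(t)^2\le C\big(\Phi(t-1)-\Phi(t)\big).\tag{2.5}$$
*In particular $\varepsilon\to0$ and $\int_1^\infty\varepsilon^2dt<\infty$.*

*Proof.* For $r\ge2$, (2.4) gives
$$\frac d{dt}\int|e|^rd\mu_g+2\int\big|\nabla|e|^{r/2}\big|_g^2d\mu_g\le Cr\int(1+|e|)|e|^rd\mu_g.$$
We use the $L^{q'}$ bound, interpolation and the uniform Sobolev inequality. They bound the right side by
$$\int\big|\nabla|e|^{r/2}\big|_g^2d\mu_g+Cr^\gamma\int|e|^rd\mu_g,\qquad\gamma=\frac{2q'}{2q'-n}.$$
Moser iteration then yields $\varepsilon(t)^2\le C\int_{t-1}^t\int e^2d\mu_g\,dt'$. ∎

## 3. A monotonicity formula

### 3.1. Pointwise identities

We consider two kinds of positive functions $u$, distinguished by a parameter $b$.

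- A *regular factor* ($b=1$) is a function $u\in\mathcal X$, smooth on $M$, with $\inf u>0$, $\nabla s\in L^2$ and $\varepsilon:=\|s-1\|_{L^\infty}\le\frac14$. Positive solutions of $Lu=u^p$ are regular factors, and so is $u(t)$ for large $t$. By (2.3), $\nabla u\in L^\infty$ and $\nabla^2u\in L^2$.
- A *Green sum* ($b=0$) is a finite sum $\sum c_iG_{x_i}$ with distinct poles and $c_i>0$. Away from the poles, $s=0$.

Write $T^\circ$ for the trace-free part of a symmetric tensor $T$, and set
$$\psi=u^{\frac2{n-2}},\qquad\phi=\psi^{-1},\qquad v=\log\phi,\qquad e=s-b,$$
$$y=1+|\nabla v|^2+b\psi^2,\qquad Q=\phi y,$$
$$h=\psi(\nabla^2\phi)^\circ=(\nabla^2v+dv\otimes dv)^\circ,\qquad\zeta=2h\nabla v+(1-k)\nabla v.$$
Thus $g=\psi^2g_0$. The background curvature enters through the bounded tensor
$$B=\frac{\mathrm{Ric}_{g_0}^\circ}{n-2}+\frac{k-1}2g_0,$$
which vanishes when $\mathrm{Ric}_{g_0}=(n-1)g_0$.

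The formulas for a conformal change and the contracted Bianchi identity read
$$\Delta v=\tfrac{n-2}2|\nabla v|^2+\tfrac n2(s\psi^2-k),\tag{3.1}$$
$$W:=\frac{\mathrm{Ric}_g^\circ}{n-2}=h+B^\circ,\qquad\operatorname{div}(\psi^{n-2}W)=\tfrac{n-1}2\psi^n\,de.\tag{3.2}$$
By (3.1), $\nabla^2v=h-dv\otimes dv+\frac12(|\nabla v|^2+s\psi^2-k)g_0$. Differentiating $y$ gives the first of the identities
$$\psi\nabla Q=\nabla y+y\nabla v=\zeta+e\psi^2\nabla v,\qquad2W\nabla v=\zeta+2B\nabla v,\tag{3.3}$$
and the second follows from the definitions.

Consider the vector field
$$V=2y^{n-3}W\nabla v=2Q^{n-3}\psi^{n-2}W\nabla\phi.$$
By (3.2) and (3.3),
$$\operatorname{div}V=\mathfrak d+2(n-3)y^{n-4}e\psi^2W(\nabla v,\nabla v)+(n-1)Q^{n-3}\psi^n\langle\nabla e,\nabla\phi\rangle,\tag{3.4}$$
where
$$\mathfrak d=2y^{n-3}\langle h+B,h\rangle+(n-3)y^{n-4}\langle\zeta,\zeta+2B\nabla v\rangle.$$
Completing squares and using $|\nabla v|^2\le y$, we obtain
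$$y^{n-3}\big(|h|^2-(n-2)|B|^2\big)\le\mathfrak d\le Cy^{n-3}\big(|h|^2+|B|^2\big).\tag{3.5}$$

We shall work with the integrals
$$\mathcal D=\int\mathfrak d,\qquad\mathcal E=\int y^{n-3}|h|^2,\qquad\mathcal K=\int y^{n-3}(|h|^2+|B|^2).$$
For regular factors we also use
$$\mathcal F=\int Q^{n-2}d\mu_g=\int y^{n-2}\psi^2,\qquad\mathcal Z=\int Q^{n-4}|\nabla Q|_g^2d\mu_g=\int y^{n-4}|\psi\nabla Q|^2.$$
Since $\psi^2\le y$, we have $\int y^{n-3}\psi^4\le\mathcal F$. So (3.3) gives
$$\mathcal Z\le C(\mathcal K+\varepsilon^2\mathcal F).\tag{3.6}$$

Note that $\langle\nabla e,\nabla\psi\rangle_g=-\langle\nabla e,\nabla\phi\rangle$. Integrating (3.4) and applying the Cauchy–Schwarz inequality, we find
$$I:=\int Q^{n-3}\langle\nabla e,\nabla\psi\rangle_gd\mu_g=\frac{\mathcal D}{n-1}+O\big(\varepsilon\sqrt{\mathcal F\mathcal K}\big).\tag{3.7}$$
In particular, $\mathcal D=0$ for every positive solution of $Lu=u^p$.

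### 3.2. Integral bounds

The dimension restriction in Theorem A comes from the following lemma.

**Lemma 3.1.** *For regular factors and Green sums, and $0\le q<n/2$,*
$$\int y^q\le C(n,\Lambda,q)\big(|M|+\sqrt{|M|\mathcal E}\big).\tag{3.8}$$
*For regular factors, $\mathrm{Vol}(g)$ satisfies the same bound. If moreover $n\le5$, then*
$$\mathcal K\le2\mathcal D+C(n,\Lambda)|M|.\tag{3.9}$$

*Proof.* Multiply (3.1) by $y^a$, integrate by parts and insert (3.3). This gives
$$\Big(\frac{n-2}2-a\Big)\int y^a|\nabla v|^2+\int y^a\psi^2\Big(\frac n2s+ae\frac{|\nabla v|^2}y\Big)=\frac n2\int ky^a-a\int y^{a-1}\langle\zeta,\nabla v\rangle.$$
For regular factors we take $0\le a\le\frac{n-2}2$. The bracket in the second integral is then at least $n/4$.

For Green sums that integral vanishes, and we take $0\le a<\frac{n-2}2$. By (2.1) and (2.3), $|y^a\nabla v|\le Cr^{-2a-1}$ at distance $r$ from a pole. So the poles contribute no boundary term.

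In both cases,
$$\Big(\frac{n-2}2-a\Big)\int y^a|\nabla v|^2+\frac{nb}4\int y^a\psi^2\le C\int y^a+2a\int y^a|h|.$$
The choice $a=0$ gives $\int y\le C|M|$. Since $y\ge1$ and $2a-n+3\le1$, it follows that
$$\int y^a|h|\le\mathcal E^{1/2}\Big(\int y^{2a-n+3}\Big)^{1/2}\le C\sqrt{|M|\mathcal E}.$$

For $a<\frac{n-2}2$, the left side of the previous inequality controls $\int y^a(y-1)$. We absorb $\int y^a$ by Young's inequality and obtain (3.8). For $a=\frac{n-2}2$ and $b=1$, it controls $\int\psi^n=\mathrm{Vol}(g)$.

Finally, $n\le5$ means $n-3<n/2$. By (3.5) and (3.8),
$$2\mathcal D-\mathcal K\ge\mathcal E-C\int y^{n-3}\ge-C|M|.\qquad∎$$

**Lemma 3.2.** *Regular factors satisfy $\sup u^2\le C(1+\mathcal F)$. Conversely, a bound on $\sup u$ gives bounds on $1/u$, $|\nabla u|$ and $\mathcal F$.*

*Proof.* We may assume that $\lambda=1/\sup\psi$ is small. Then $|\Delta u|\le C\lambda^{-2}u$. By Harnack's inequality, $\psi\ge c/\lambda$ on a ball of radius $\lambda$. Hence
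$$\mathcal F\ge\int\psi^{2n-2}\ge c\lambda^{2-n}=c\sup u^2.$$
For the converse, $u=L^{-1}(su^p)$ gives $\sup u\ge c$. Now apply Harnack's inequality and (2.3). ∎

### 3.3. Monotonicity

**Proposition 3.3.** *Let $n\ge3$ and $c_n=\frac{(n-2)(n+1)}{n-1}$. For each $\delta>0$ there are constants $N$ and $C$ such that the functional*
$$\mathcal H=\int\Big(1+\frac n2e+Ne^2\Big)Q^{n-2}d\mu_g$$
*satisfies, along (2.4) and for large $t$,*
$$\tfrac12\mathcal F\le\mathcal H\le2\mathcal F,\qquad\mathcal H'\le-c_n\mathcal D+\delta\mathcal K+C\varepsilon^2\mathcal F.\tag{3.10}$$

*Proof.* Put $\mathcal F_i=\int e^iQ^{n-2}d\mu_g$ for $i=1,2$, and $\mathcal J=\int Q^{n-2}|\nabla e|_g^2d\mu_g$.

**Step 1: the main term.** From $\partial_tv=\frac n2e$ and (3.1) we compute
$$\partial_tQ=-n\langle\nabla e,\nabla\psi\rangle_g+\tfrac n2e(Q-2\psi),\tag{3.11}$$
$$\Delta_g\psi=\phi\big((n-1)|\nabla v|^2-\Delta v\big)=\tfrac n2\big(Q-2\psi+(k-1)\phi-e\psi\big).$$
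Therefore
$$\partial_tQ=-n\langle\nabla e,\nabla\psi\rangle_g+e\Delta_g\psi+\tfrac n2e^2\psi-\tfrac n2e(k-1)\phi.$$

We have $\psi\le Q$ and $|\nabla\psi|_g=|\nabla v|\le Q$. An integration by parts thus gives
$$\int Q^{n-3}e\,\Delta_g\psi\,d\mu_g=-I+O\big(\varepsilon\sqrt{\mathcal F\mathcal Z}\big).$$
Integrated against $Q^{n-3}d\mu_g$, the term $e^2\psi$ contributes $O(\varepsilon^2\mathcal F)$. The last term contributes at most $C\varepsilon\int y^{n-3}|B|\psi^2\le C\varepsilon\sqrt{\mathcal F\mathcal K}$. With (2.4), (3.6) and (3.7) we conclude that
$$\mathcal F'=-c_n\mathcal D-\tfrac{n^2}2\mathcal F_1+O\big(\varepsilon\sqrt{\mathcal F\mathcal K}+\varepsilon^2\mathcal F\big).$$

**Step 2: the correction terms.** By (3.11), $|\partial_tQ|\le CQ(|\nabla e|_g+|e|)$. We use the equation for $e$ and integrate $\Delta_ge$ by parts:
$$\mathcal F_1'=n\mathcal F_1+O\big(\sqrt{\mathcal Z\mathcal J}+\varepsilon\sqrt{\mathcal F\mathcal J}+\varepsilon^2\mathcal F\big),$$
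$$\mathcal F_2'=-2\mathcal J+O\big(\varepsilon\sqrt{\mathcal Z\mathcal J}+\varepsilon^2\sqrt{\mathcal F\mathcal J}+\varepsilon^2\mathcal F\big)\le-\mathcal J+C\varepsilon^2(\mathcal K+\mathcal F).$$

**Step 3: combination.** The terms in $\mathcal F_1$ cancel in $\mathcal F'+\frac n2\mathcal F_1'$. By (3.6) and Young's inequality,
$$\mathcal F'+\tfrac n2\mathcal F_1'\le-c_n\mathcal D+\tfrac\delta2\mathcal K+C_\delta(\mathcal J+\varepsilon^2\mathcal F).$$
Take $N=C_\delta$ and add $N\mathcal F_2'$. Since $\varepsilon\to0$, both assertions hold for large $t$. ∎

## 4. Properties of the mass

In this section $3\le n\le5$. For a Green sum, (3.4) says that $\operatorname{div}V=\mathfrak d$. The quantities $y$, $h$, $V$ and $\mathfrak d$ do not change when the sum is multiplied by a constant. Definition (1.2) reads
$$\mathfrak m(x)=\mathcal D(G_x).$$

At distance $r$ from a pole, $y^{n-3}\le Cr^{6-2n}$, which is integrable. By (3.5), $\mathcal D$ is therefore well defined in $(-\infty,+\infty]$. It is finite exactly when $\mathcal E$ is finite.

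The next proposition takes the place of the usual estimates on the interaction of bubbles.

**Proposition 4.1.** *Every Green sum $w=\sum c_iG_{x_i}$ satisfies $\mathcal D(w)\ge\sum_i\mathfrak m(x_i)$.*

*Proof.* We may assume $\mathcal E(w)<\infty$. Fix $i$ and write $G=G_{x_i}$ and $w=c_i(G+f)$. Near $x_i$, the function $f$ is non-negative and Lipschitz, and $\Delta f$ is bounded. Quantities with subscript $w$ belong to $w$, and the others belong to $G$.

**Step 1: comparison near the pole.** For small $\tau$, let $U_\tau=\{\tau^2\le\phi\le4\tau^2\}$. By (2.1), $d(x_i,\cdot)$ is comparable to $\tau$ on $U_\tau$. We write $T=O_2(\tau^a)$ if $\int_{U_\tau}|T|^2\le C\tau^{n+2a}$.

Applying (2.3) to $G$ and to $f-f(x_i)$ gives
$$\nabla v=O(\tau^{-1}),\qquad\nabla^2v=O_2(\tau^{-2}),\qquad\nabla^2f=O_2(\tau^{-1}).$$
Put $\rho=f/G=f\phi^{(n-2)/2}$, so that $0\le\rho\le C\tau^{n-2}$. Up to a constant, $v_w-v$ equals $\theta=-\frac2{n-2}\log(1+\rho)$. Differentiating, and using $n\ge3$ for the terms quadratic in $\rho$, we get
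$$\nabla\theta=-\rho\nabla v+O(\tau^{n-2}),\qquad\nabla^2\theta=-\rho\nabla^2v-\tfrac{n-2}2\rho\,dv\otimes dv+O_2(\tau^{n-3}).$$
Consequently
$$W_w-W=h_w-h=-\rho h-\tfrac n2\rho\,(dv\otimes dv)^\circ+O_2(\tau^{n-3}).\tag{4.1}$$

Since $|\nabla\theta|\le C\tau^{n-3}\le C$, the functions $y_w$ and $y$ are comparable. By (4.1), $h_w-h=O_2(\tau^{n-4})$, and so
$$\int_{U_\tau}y^{n-3}|h_w-h|^2\le C\tau^{n-2}.$$
Summing over dyadic $\tau$ shows that $\mathcal E(G)<\infty$.

**Step 2: comparison of the fluxes.** Write
$$V_w-V=2y^{n-3}(W_w-W)\nabla v+2W_w\big(y_w^{n-3}\nabla v_w-y^{n-3}\nabla v\big).$$
By (4.1) and the mean value theorem,
$$V_w-V=-(n-1)\rho\,y^{n-3}|\nabla v|^2\nabla v+O\big(\tau^{n-3}y^{n-3}(|h|+|W_w|)\big)+O_2(\tau^{2-n}).$$

Let $\chi$ be a smooth non-decreasing function which equals $0$ on $(-\infty,1]$ and $1$ on $[4,\infty)$. Put $\chi_{i,\tau}=\chi(\phi/\tau^2)$. Its gradient is a non-negative multiple of $\nabla v$, is supported in $U_\tau$, and is $O(\tau^{-1})$.

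Pair $V_w-V$ with $-\nabla\chi_{i,\tau}$ and integrate. The first term contributes a non-negative amount, and the third contributes $O(\tau)$. Since $\mathcal K(G)$ and $\mathcal K(w)$ are finite, the contribution of the second is at most
$$C\tau^{n-4}\Big(\int_{U_\tau}y^{n-3}\Big)^{1/2}\le C\tau^{(n-2)/2}$$
in absolute value.

**Step 3: conclusion.** By (2.2) and dominated convergence,
$$\mathcal D(w)=-\lim_{\tau\to0}\sum_i\int\langle V_w,\nabla\chi_{i,\tau}\rangle,\qquad\mathfrak m(x_i)=-\lim_{\tau\to0}\int\langle V_{G_{x_i}},\nabla\chi_{i,\tau}\rangle.$$
Step 2 now gives the inequality. ∎

**Proposition 4.2.** *Suppose that a neighbourhood of $x$ is the quotient of a smooth Riemannian ball by a finite group $\Gamma$ of isometries fixing its centre. Lift $G_x$ and rescale it so that $G_x\sim r^{2-n}$. Then*
$$\mathfrak m(x)=\frac{4^{n-2}(n-1)|S^{n-1}|}{|\Gamma|}\,m_{\rm ADM}(\hat g),$$
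*where the ADM mass is computed on the lifted end.*

*Proof.* In normal coordinates, $Lr^{2-n}=O(r^{2-n})$. Since $n\le5$, the usual parametrix construction [LP] gives $G_x=r^{2-n}(1+O(r^\alpha))$, with corresponding bounds on derivatives, for some $\alpha\in(\frac{n-2}2,2)$.

So $\hat g$ is asymptotically flat of order $\alpha$ in the inverted coordinates, whose radius is $R=1/r$. Also
$$W=O(r^{\alpha-2}),\qquad V=4^{n-2}r^{5-2n}W\big(\partial_r+O(r^\alpha)\big).$$
The error term has flux $O(r^{2\alpha+2-n})\to0$ through $\partial B_r$. Hence
$$|\Gamma|\,\mathfrak m(x)=-\lim_{r\to0}\int_{\partial B_r}\langle V,\partial_r\rangle=-\frac{4^{n-2}}{n-2}\lim_{R\to\infty}\int_{S_R}\mathrm{Ric}_{\hat g}(R\partial_R,\hat\nu)\,dA_{\hat g}.$$
The metric $\hat g$ is scalar-flat. By the Ashtekar–Hansen formula, proved in [He], the last limit equals $-(n-1)(n-2)|S^{n-1}|\,m_{\rm ADM}(\hat g)$. ∎

## 5. Concentration and convergence

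### 5.1. Concentration with non-positive dissipation

**Proposition 5.1.** *Let $n\le5$, and let $u_j$ be regular factors with*
$$\sup u_j\to\infty,\qquad\limsup_j\big(\mathcal D_j+\varepsilon_j^2\mathcal F_j\big)\le0.$$
*Then $\int u_j\to0$. Along a subsequence, $u_j/\int u_j$ converges in $L^1$ to a Green sum $\sum c_iG_{x_i}$ with $\sum\mathfrak m(x_i)\le0$.*

*Proof.* By (3.9), $\mathcal K_j$ and $\varepsilon_j^2\mathcal F_j$ are bounded. By (3.6) and Lemma 3.1, so are $\mathcal Z_j$, $\mathrm{Vol}(g_j)$ and $\int y_j^q$ for each $q<n/2$.

**Step 1: $\int u_j\to0$.** Suppose that $\int u_j\ge c>0$ along a subsequence. From $u_j=L^{-1}(s_ju_j^p)$ and (2.1) we obtain
$$\inf u_j\ge c\int s_ju_j^p\ge c\int u_j\ge c.$$
So $\phi_j$ is bounded above. For $f_j=Q_j^{(n-2)/2}$ this gives
$$\int|\nabla f_j|^2\le C\int u_j^2|\nabla f_j|^2\le C\mathcal Z_j\le C,\qquad\int Q_j\le C\int y_j\le C.$$
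In particular, $f_j$ is uniformly bounded on a set of measure $|M|/2$. The Poincaré and Sobolev inequalities then bound $f_j$ in $L^{2n/(n-2)}$. That is,
$$\int Q_j^n\le C.\tag{5.1}$$

Now $Q\ge4|\nabla\sqrt\phi|^2$. By (5.1) and Morrey's embedding, the functions $\sqrt{\phi_j}$ are uniformly $\frac12$-Hölder. Let $z_j$ be a minimum point of $\phi_j$, and put $\lambda_j=\phi_j(z_j)\to0$. Then $\phi_j\le C(\lambda_j+d(z_j,\cdot))$.

We also have $Q\ge1/\phi$. By Ahlfors regularity,
$$\int Q_j^n\ge c\int\big(\lambda_j+d(z_j,\cdot)\big)^{-n}\ge c\log(1/\lambda_j)\to\infty.$$
This contradicts (5.1).

**Step 2: the limit is a Green sum.** Suppose that $u_j(z_j)\to\infty$ for some points $z_j\to z$. By point selection we may assume that $\psi_j\le2\psi_j(z_j)$ on the ball of radius $1/\psi_j(z_j)$ about $z_j$. By Harnack's inequality, this ball has $g_j$-volume at least a fixed $c>0$.

The total volumes are bounded. So after passing to a subsequence, $u_j$ is locally uniformly bounded outside a finite set $\Sigma$.

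Put $w_j=u_j/\int u_j$. By Harnack's inequality, $w_j$ is locally uniformly bounded outside $\Sigma$. By Step 1, $\psi_j\to0$ locally uniformly there. The functions
$$Lw_j=s_j\psi_j^2w_j\ge0$$
therefore tend to zero locally uniformly outside $\Sigma$. Their integrals equal $\int kw_j$, which is bounded. So a subsequence converges as measures to some $\sum_{x\in\Sigma}c_x\delta_x$ with $c_x\ge0$.

The map $x\mapsto G_x$ is continuous into $L^1$. Hence $w_j\to w=\sum c_xG_x$ in $L^1$, and $\int w=1$. We discard the terms with $c_x=0$.

**Step 3: passage to the limit in $\mathcal D$.** By interior elliptic estimates, $w_j\to w$ in $W^{2,2}_{\rm loc}(M\setminus\Sigma)$. The tensors $\nabla v$ and $h$ are unchanged when $u$ is multiplied by a constant, and $\psi_j\to0$ outside $\Sigma$. So along a subsequence, $y_j\to y_w$ and $\mathfrak d_j\to\mathfrak d_w$ almost everywhere.

Since $n-3<n/2$, the functions $y_j^{n-3}$ are uniformly integrable, and they converge in $L^1$. By (3.5) we may apply Fatou's lemma to $\mathfrak d_j+(n-2)y_j^{n-3}|B|^2$. Together with Proposition 4.1 this gives
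$$\sum_i\mathfrak m(x_i)\le\mathcal D(w)\le\liminf_j\mathcal D_j\le0.\qquad∎$$

### 5.2. Bounded flows converge

The following argument is Simon's [Si].

**Proposition 5.2.** *Let $n\ge3$. If $\mathcal F$ stays bounded as $t\to\infty$, the flow converges.*

*Proof.* By Lemma 3.2, the functions $u(t)$ are uniformly Lipschitz and bounded between positive constants. We have $Lu=(1+e)u^p$ and $\varepsilon\to0$. So every sequence $t_j\to\infty$ has a subsequence along which $u(t_j)$ converges in $\mathcal X$ to a positive solution $u_*$ of $Lu=u^p$. These limits form a compact set, on which $\Phi$ equals $\Phi_\infty=\lim\Phi(t)$.

The $L^2$ pairing gives embeddings $\mathcal X\subset L^\infty\subset\mathcal X^*$. The gradient of $\Phi$ is the map $u\mapsto Lu-u^p$, which is analytic from a neighbourhood of $u_*$ in $\mathcal X$ to $L^\infty$. Its derivative is Fredholm of index zero, because $L:\mathcal X\to L^\infty$ is invertible and the inclusion $\mathcal X\subset L^\infty$ is compact by (2.3).

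Under these hypotheses, the Łojasiewicz–Simon inequality [FM, Theorem 2] states that
$$|\Phi(u)-\Phi(u_*)|^\vartheta\le C\|Lu-u^p\|_{L^\infty}$$
near $u_*$, for some $\vartheta\in[\frac12,1)$. By compactness, there is one such exponent with $(\Phi(t)-\Phi_\infty)^\vartheta\le C\varepsilon(t)$ for all large $t$.

For large integers $j$, put $a_j=\Phi(j)-\Phi_\infty$ and $d_j=(a_{j-1}-a_j)^{1/2}$. We may assume that these are positive, since otherwise the flow is eventually stationary. By (2.5), $a_j^\vartheta\le Cd_j$. Concavity then gives $a_j^{1-\vartheta}-a_{j+1}^{1-\vartheta}\ge c\,d_{j+1}^2/d_j$. Hence
$$2d_{j+1}\le d_j+\frac{d_{j+1}^2}{d_j}\le d_j+C\big(a_j^{1-\vartheta}-a_{j+1}^{1-\vartheta}\big).$$
Summation shows that $\sum d_j<\infty$. By (2.5), $\int_1^\infty\varepsilon\,dt<\infty$. So $\log u(t)$ converges uniformly, and the equation gives convergence in $\mathcal X$. ∎

### 5.3. Proofs of Theorems A, B and C

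*Proof of Theorem B.* Here $B=0$, so $\mathcal K=\mathcal E\le\mathcal D$ by (3.5). Proposition 3.3 with $\delta=c_n$ gives $\mathcal H'\le C\varepsilon^2\mathcal H$. By Lemma 2.1, $\mathcal H$ is bounded, and the flow converges by Proposition 5.2.

The limit has $\mathcal D=0$ by (3.7). So $W=h=0$, and the limit is Einstein. By (3.3), $Q$ is constant. By (3.1), $\Delta\phi=-n(\phi-Q/2)$. Thus $\phi$ is constant unless $n$ is an eigenvalue of $-\Delta$. ∎

*Proof of Theorem C.* (1) Take $\delta=c_n/2$ in (3.10) and use (3.9). This gives $\mathcal H'\le C+C\varepsilon^2\mathcal H$. By Lemma 2.1, $\mathcal H\le C(1+t)$. Now apply Lemma 3.2.

(2) Suppose that there are $c_0,R,T>0$ such that
$$\mathcal D+\varepsilon^2\mathcal F\ge c_0\quad\text{whenever }t\ge T\text{ and }\mathcal F\ge R.\tag{5.2}$$
At such times, (3.9) gives $\mathcal K\le C_0(\mathcal D+\varepsilon^2\mathcal F)$ with a fixed constant $C_0$.

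Take $\delta=c_n/C_0$ in (3.10). For large $t$, we then have $\mathcal H'\le C\varepsilon^2\mathcal H$ whenever $\mathcal H\ge2R$. So $\mathcal H$ is bounded and the flow converges.

For a non-convergent flow, (5.2) therefore fails for all $c_0,R,T$. This yields times $t_j\to\infty$ with $\mathcal F_j\to\infty$ and $\limsup(\mathcal D_j+\varepsilon_j^2\mathcal F_j)\le0$. By Lemma 3.2, $\sup u(t_j)\to\infty$. Proposition 5.1 gives the claim.

(3) A solution has $\mathcal D=0$. So $\mathcal E\le C(n,\Lambda)|M|$ by (3.9), and Lemma 3.1 bounds the volume. ∎

*Proof of Theorem A.* Convergence follows from Theorem C(2).

An unbounded sequence of solutions would satisfy the hypotheses of Proposition 5.1, with $\mathcal D_j=\varepsilon_j=0$. This is impossible when $\mathfrak m>0$. By Lemma 3.2, the solutions are thus uniformly Lipschitz and bounded between positive constants. The Arzelà–Ascoli theorem and the equation give compactness in $\mathcal X$.

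Finally, choose a minimizing sequence for $Y$ of the form $(f_j^2+\delta_j)^{1/2}$, with $f_j\in C_c^\infty(M)$ and $\delta_j>0$. The flow does not increase the Yamabe quotient, so it carries this sequence to a minimizing sequence of solutions. By compactness, a subsequence converges to a minimizer. ∎

## 6. An eigenvalue criterion for positive mass

*Proof of Theorem D.* All constants in the displayed inequalities depend only on $n$. We may assume $\frac12\le k\le2$. Fix $x$ and take $u=G_x$. If $\mathcal E=\infty$, then $\mathfrak m(x)=+\infty$. So assume $\mathcal E<\infty$.

Since $|B|\le C\delta$, (3.5) and (3.8) give
$$\mathfrak m(x)\ge\tfrac12\mathcal E-C\delta^2|M|.\tag{6.1}$$
It remains to bound $\mathcal E$ from below.

By (2.1) and (2.3), $\phi$ is comparable to $d(x,\cdot)^2$, and $|\nabla\phi|=O(d(x,\cdot))$. By (3.1),
$$\tfrac2n\phi\Delta\phi=|\nabla\phi|^2-k\phi^2.\tag{6.2}$$
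Points have zero capacity, so $\phi\in\mathcal X$ and $\nabla^2\phi\in L^2$. We apply (2.2), on $M\setminus\{x\}$, to $\nabla^2\phi\,\nabla\phi-\Delta\phi\,\nabla\phi$. This gives
$$\int\phi^2|h|^2=\frac{n-1}n\int(\Delta\phi)^2-\int\mathrm{Ric}(\nabla\phi,\nabla\phi)\ge\frac{n-1}n(\lambda_1-n-2\delta)\int|\nabla\phi|^2.$$
Integrating (6.2), we also get $(1+\frac2n)\int|\nabla\phi|^2=\int k\phi^2$.

On an $\mathrm{RCD}(1,n)$ space, the diameter and the doubling and Poincaré constants are bounded in terms of $n$. The weak Harnack inequality therefore gives $|M|^{-1}\int G_x\le C(n)\inf G_x$. So $\phi\ge c(n)\sup\phi$ on a set of measure $|M|/2$. Altogether,
$$\mathcal E\ge\int|h|^2\ge(\sup\phi)^{-2}\int\phi^2|h|^2\ge c(\lambda_1-n-2\delta)|M|.$$
With (6.1), this proves the theorem. ∎

**Remark 6.1.** An $\mathrm{RCD}(n-1,n)$ space has $\lambda_1>n$ unless it is a spherical suspension [Ke]. Consider a positive Einstein stratified space of dimension at most 5, with cone angles at most $2\pi$, which is not such a suspension. Theorem D applies to all iterated edge metrics with the same cone angles that are sufficiently $C^2$-close to it.

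## 7. The Eguchi–Hanson space and final remarks

Let $\overline M$ be the conformal compactification of the Eguchi–Hanson space considered in [CLV, Section 6]. It is a four-dimensional orbifold with one singular point $\infty$, and it satisfies Assumptions 1 and 2.

At $\infty$, the metric $\hat g$ is a multiple of the Eguchi–Hanson metric. It is Ricci-flat, so (1.2) gives $\mathfrak m(\infty)=0$.

At any other point, $\hat g$ is a scalar-flat, asymptotically flat orbifold with an isolated singularity. Such an orbifold has positive ADM mass [JV, Theorem 1.9]. So $\mathfrak m>0$ on $M$ by Proposition 4.2.

By [Vi], this conformal class contains no metric of constant scalar curvature, so no Yamabe flow converges. Thus Theorem A can fail when the mass vanishes at a single point.

**Remark 7.1.** We do not prove a converse to Theorem A, that is, that a point of negative mass always produces a non-convergent flow. We also leave open non-Einstein backgrounds in dimensions $n\ge6$. There the error term $y^{n-3}|B|^2$ in (3.5) need not be integrable at a pole.
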